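\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bx}{\mathbin{\square}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Holomorphic self-maps of reflexive balls]
{Fixed points of holomorphic self-maps of the closed unit ball of a
reflexive Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the open unit ball of a complex Banach space $X$, and let
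$h:\overline B\to\overline B$ be continuous and holomorphic on $B$.
Hayden and Suffridge proved in 1976 that, if $X$ is separable and
reflexive, then $e^{i\theta}h$ has a fixed point for almost every
$\theta$. This left open the problem whether $h$ itself must have a
fixed point.

We show that the answer is negative. For each $\varepsilon>0$ there
is a norm on $\ell^2$, within a factor $1+\varepsilon$ of the Hilbert
norm, whose closed unit ball is mapped into itself by a continuous
polynomial of degree two without fixed points in that ball. We also
give a counterexample with a uniformly smooth norm, and show that
every closed null subset of the circle occurs as the exceptional set
in the Hayden--Suffridge theorem. The construction uses a map which
resembles the Poisson kernel of a contraction.

For balls with a transitive group of holomorphic automorphisms, we
prove that every such map $h$ has a fixed point if and only if $X$ is
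reflexive. It follows that every holomorphic automorphism of the unit
ball of a reflexive Banach space has a fixed point in the closed
ball. This answers a question of Mackey and Mellon on spin factors.
\end{abstract}

\maketitle

\section*{Contents}
{\it

\quad Introduction

\begin{enumerate}
\item[1.] Contractive polynomials and a holomorphic Poisson kernel
\item[2.] A quadratic system on a product of Hilbert balls
\item[3.] Fixed point free maps on almost Hilbertian balls
\item[4.] Moebius transformations and fixed points on homogeneous balls
\end{enumerate}

\quad References

}

\bigskip

\section*{Introduction}

Let $X$ be a complex Banach space with open unit ball $B$. We say
that $X$ has {\it property} (F) if every continuous map
$h:\overline B\to\overline B$ which is holomorphic on $B$ has a fixed
point. Finite dimensional spaces have this property by Brouwer's
theorem. The space $c_0$ does not, as the Kakutani type map
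$(x_1,x_2,\ldots)\mapsto(\frac12,x_1,x_2,\ldots)$ shows.

In any Banach space, the Earle--Hamilton theorem \cite{EH} states
that a holomorphic map $h:B\to r\overline B$, with $r<1$, has a
unique fixed point, to which all of its orbits converge. Hayden and
Suffridge \cite{HS2} proved that, if $X$ is separable and reflexive
and $h$ is as in the definition of (F), then $e^{i\theta}h$ has a
fixed point in $\overline B$ for almost every $\theta$. Their work
leads to the following problem, which is recorded as open in Harris'
surveys \cite{Ha1}, \cite{Ha2}.

{\it Does every separable reflexive complex Banach space have
property} (F)?

The answer is positive for Hilbert spaces. This was proved for
automorphisms of the ball in \cite{HS1}, and in general by Goebel,
S\c ekowski, and Stachura \cite{GSS}. Kuczumow \cite{Ku} extended the
result to finite products of Hilbert balls. We refer to \cite{KRS}
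for a survey of the subject. More recently, Mackey and Mellon
\cite{MM} asked for which homogeneous balls every automorphism has a
fixed point in the closed ball. They singled out the infinite
dimensional spin factors, which are reflexive, and found fixed points
there under additional conditions on the automorphism. To our
knowledge, both the problem above and the case of spin factors have
remained open. In this paper we settle both.

Our methods have parallels in Popescu's description \cite{Po} of the
automorphisms of the noncommutative ball by means of characteristic
functions and Poisson kernels. To a point $\lambda$ of the open unit
ball of $\CC^n$ he associates the involutive automorphism
$\Psi_\lambda=-\Theta_\lambda$, where $\Theta_\lambda$ is the
characteristic function of $\lambda$. It satisfies the defect
identity
\begin{equation}\label{defect}
I-\Psi_\lambda(Y)\Psi_\lambda(Y)^*=\Delta_\lambda(I-Y\lambda^*)^{-1}
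(I-YY^*)(I-\lambda Y^*)^{-1}\Delta_\lambda,
\end{equation}
where $\Delta_\lambda=(1-\|\lambda\|^2)^{1/2}$, and it gives the
invariant Schwarz lemma $\|\Psi_{F(a)}(F(Y))\|\le\|\Psi_a(Y)\|$
(see \cite[Theorems 2.3 and 5.6]{Po}). The defect space of the
characteristic function is spanned by the Poisson kernel $K_\lambda$.
For $n=1$, this is the vector
$$
K_\lambda=(1-|\lambda|^2)^{1/2}\,(1,\bar\lambda,\bar\lambda^2,\ldots)\in\ell^2 .
$$
Note that $K_\lambda$ is a unit vector for $|\lambda|<1$ and is zero
for $|\lambda|=1$. Nevertheless, it is the unique solution of the
equation $x=\Delta_\lambda\be_1+\bar\lambda Sx$, which depends
continuously on $\lambda$. Here $\be_1,\be_2,\ldots$ is the standard
basis of $\ell^2$ and $S$ is the unilateral shift. Our counterexample
uses a similar jump. Our positive result comes from the classical
counterparts of \eqref{defect} and of the invariant Schwarz lemma.

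In Section 1, we obtain such a jump holomorphically. We construct a map $K$
from the closed unit disc to the closed unit ball of $\ell^2$ such
that, for the quadratic form $Q(x):=\sum_k x_k^2$,
$$
\lim_{s\to1,\ |s|<1}Q(K(s))=1\qquad\text{and}\qquad Q(K(1))=0 .
$$

In Section 2, we encode $K$ by quadratic equations and connect
infinitely many copies of it in series. The resulting system has no
solution in a countable product of Hilbert balls. The infinite
regress used here was suggested by Yablo's paradox \cite{Ya}.

In Section 3, we realize this product as a face of a reflexive ball
and extend the system to the whole ball. This gives our main result
(Theorem \ref{main}).

{\it For each $\varepsilon>0$ there are a norm on $\ell^2$ with
$$
(1+\varepsilon)^{-1}\|x\|_2\le\|x\|\le(1+\varepsilon)\|x\|_2,\qquad x\in\ell^2,
$$
and a continuous polynomial $h:\ell^2\to\ell^2$ of degree two which
maps the closed unit ball of this norm into itself and has no fixed
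point in it.}

The degree cannot be lowered, because continuous affine maps are
weakly continuous and the Schauder--Tychonoff theorem applies to
them. By \cite{GSS}, one cannot take $\varepsilon=0$. We also obtain
a uniformly smooth counterexample, and we prescribe the exceptional
set in the Hayden--Suffridge theorem.

In Section 4, we prove that a Banach space with homogeneous unit ball
has property (F) if and only if it is reflexive (Theorem
\ref{homog}). This extends the fixed point theorems for holomorphic
maps of \cite{GSS} and \cite{Ku} to all bounded symmetric domains of
finite rank. As a consequence, the theorem of \cite{HS1} on
automorphisms holds in every reflexive space, in particular in every
spin factor. The proof follows the minimal invariant set scheme of
metric fixed point theory (see \cite{GK}). We mention that
Ostrovskii, Shulman, and Turowska \cite{OST} used this scheme on the
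ball of operators from $\CC^r$ to a Hilbert space, for maps which
have an invariant set separated from the boundary.

\bigskip

\section{Contractive polynomials and a holomorphic Poisson kernel}

In this section we replace the pair
$((1-|\lambda|^2)^{1/2},\bar\lambda)$, which defines the Poisson
kernel, by pairs of polynomials in one variable. We show that the
resulting kernel still jumps at a boundary point.

We denote by $\DD$ the open unit disc and by $\TT$ the unit circle.
The spaces $\CC^2$ and $\CC^3$ carry their Euclidean norms. On $\CC^2$
and on $\ell^2$ we set $Q(x):=\sum_kx_k^2$. Note that
$|Q(x)|\le\|x\|^2$ and $|Q(x)-Q(y)|\le\|x-y\|\,\|x+y\|$.

\begin{lemma}\label{gate}
For each $\eta\in(0,1)$ there is a polynomial map
$g=(\alpha,\beta):\CC\to\CC^2$ with the following properties:
\begin{enumerate}
\item[(i)] $\|g(s)\|\le1$ for $s\in\overline\DD$;
\item[(ii)] $g(1)=(0,1)$ and $|\beta(0)|\le\frac12$;
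\item[(iii)] $|1-\alpha(s)^2-\beta(s)^2|\le\eta$ for $s\in\overline\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\delta:=\eta/11$ and consider the polynomial
$$
p(s):=\frac\pi2\Bigl(\sum_{n=1}^N\frac1n\Bigr)^{-1}\sum_{n=1}^N\frac{1-s^n}{n}.
$$
We have $p(1)=0$ and $p(0)=\pi/2$. The sums
$\sum_{n=1}^N n^{-1}\sin n\theta$ are bounded uniformly in $N$ and
$\theta$. Hence $\Im p\to0$ uniformly on $\overline\DD$ as
$N\to\infty$. The map $v:=(\sin p,\cos p)$ satisfies $Q(v)=1$ and
$\|v\|^2=\cosh(2\Im p)$. We fix $N$ so that $\|v\|\le1+\delta/2$ on
$\overline\DD$.

Replace the sine and the cosine by Taylor polynomials at $0$ of
sufficiently high degree. This gives a polynomial map $w$ with real
coefficients such that $w(1)=(0,1)$ and $\|w-v\|\le\delta/2$ on
$\overline\DD$. The trigonometric polynomial $\|w(e^{i\theta})\|^2$
is even. It is therefore a polynomial in $c:=\cos^2(\theta/2)$, and
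it equals $1$ when $c=1$. Consequently, there is $M>0$ such that
$$
\|w(e^{i\theta})\|\le1+\min\{\delta,M(1-c)\},\qquad\theta\in\RR .
$$
Choose an integer $L\ge M/\delta$ and define
$$
g(s):=(1-2\delta)\,w(s)+2\delta\Bigl(\frac{1+s}{2}\Bigr)^{2L}(0,1).
$$
Then $g(1)=(0,1)$ and
$$
\|g(e^{i\theta})\|\le1+\min\{\delta,M(1-c)\}-2\delta(1-c^L).
$$
If $c^L\le\frac12$, then $2\delta(1-c^L)\ge\delta$. If
$c^L>\frac12$, then $1-c^L\ge\frac L2(1-c)$, and so
$2\delta(1-c^L)\ge M(1-c)$. In both cases $\|g(e^{i\theta})\|\le1$,
and (i) follows from the maximum principle.

On $\overline\DD$ we have
$\|g-v\|\le2\delta(1+\delta)+2\delta+\delta/2\le5\delta$. Since
$\cos p(0)=0$, we get $|\beta(0)|\le5\delta\le\frac12$. Finally,
$$
|1-Q(g)|=|Q(v)-Q(g)|\le5\delta(2+\delta/2)\le\eta ,
$$
which proves (iii).
\end{proof}

The next lemma is a standard case of the Blaschke--Potapov
factorization \cite{Pot}. We include its short proof. It will allow
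us to evaluate the polynomials above by equations of degree two.

\begin{lemma}\label{factor}
Let $g:\CC\to\CC^2$ be a polynomial map with $\|g\|\le1$ on
$\overline\DD$. Then there are a unit vector $\xi\in\CC^3$ and
orthogonal projections $P_1,\ldots,P_N$ on $\CC^3$ such that $g(s)$
consists of the first two coordinates of
$$
(I-P_N+sP_N)\cdots(I-P_1+sP_1)\,\xi .
$$
\end{lemma}

\begin{proof}
By the Fej\'er--Riesz theorem, there is a polynomial $\gamma$ with
$|\gamma|^2=1-\|g\|^2$ on $\TT$. Write
$G:=(g,\gamma)=\sum_{n=0}^NG_ns^n$ with $G_N\ne0$, so that $\|G\|=1$
on $\TT$. If $N=0$, take $\xi=G_0$. If $N\ge1$, the $N$-th Fourier
coefficient of $\|G\|^2$ vanishes, that is, $G_N\perp G_0$. Let $P_N$
be the projection onto $\CC G_N$. Then $(I-P_N+s^{-1}P_N)G(s)$ is a
polynomial of degree less than $N$ which has norm one on $\TT$.
Induction on the degree gives the factorization of $G$.
\end{proof}

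For each $k\ge1$, fix a map $g_k=(\alpha_k,\beta_k)$ as in Lemma
\ref{gate}, with $\eta=2^{-k}$. We define
\begin{equation}\label{kernel}
K(s):=\sum_{k=1}^\infty\beta_1(s)\cdots\beta_{k-1}(s)\,\alpha_k(s)\,\be_k,
\qquad s\in\overline\DD .
\end{equation}
To explain this formula, we recall from \cite[Section 2]{Po} that the
Poisson kernel $K_Ty=(\Delta_TT^{*n}y)_{n\ge0}$ of a contraction $T$,
where $\Delta_T=(I-TT^*)^{1/2}$, satisfies
\begin{equation}\label{poisson}
K_T^*K_T=I-\text{\rm SOT-}\lim_{n\to\infty}T^nT^{*n}.
\end{equation}
Suppose that $\alpha_k,\beta_k$ were nonnegative numbers with
$\alpha_k^2+\beta_k^2=1$. Then the coefficients in \eqref{kernel}
would be those of $K_T\be_1$, where $T^*\be_k=\beta_k\be_{k+1}$. The
next result is a holomorphic substitute for \eqref{poisson}.

\begin{proposition}\label{jump}
The map $K$ takes values in the closed unit ball of $\ell^2$, and
$K(1)=0$. Moreover, there is a continuous function
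$q:\overline\DD\to\overline\DD$ such that
$$
q(1)=1\qquad\text{and}\qquad q(s)=Q(K(s))\in\DD\quad\text{for }s\in\DD .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{gate}(i), the quantity
$$
\sum_{k=1}^n|\beta_1\cdots\beta_{k-1}\alpha_k|^2+|\beta_1\cdots\beta_n|^2
$$
does not increase with $n$. Hence $\|K(s)\|\le\|g_1(s)\|\le1$. If
$\|g_1(s_0)\|=1$ for some $s_0\in\DD$, the maximum principle applied
to $\langle g_1(s),g_1(s_0)\rangle$ shows that $g_1$ is constant.
This contradicts Lemma \ref{gate}(ii). Therefore $|Q(K(s))|<1$ on
$\DD$. Since $\alpha_k(1)=0$ for all $k$, we have $K(1)=0$.

Set $b_0:=1$, $b_k:=\beta_1^2\cdots\beta_k^2$, and
$\sigma_k:=1-\alpha_k^2-\beta_k^2$. Summing the identities
$b_{k-1}\alpha_k^2=b_{k-1}-b_k-b_{k-1}\sigma_k$, we obtain
\begin{equation}\label{tele}
\sum_{k=1}^nb_{k-1}\alpha_k^2=1-b_n-\sum_{k=1}^nb_{k-1}\sigma_k .
\end{equation}
Since $|b_{k-1}\sigma_k|\le2^{-k}$ on $\overline\DD$, the function
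$q:=1-\sum_{k\ge1}b_{k-1}\sigma_k$ is continuous there. Since
$\sigma_k(1)=0$ for all $k$, we have $q(1)=1$.

The invariant Schwarz lemma and the bound $|\beta_k(0)|\le\frac12$
give
$$
|\beta_k(s)|\le\frac{1+2|s|}{2+|s|}<1,\qquad s\in\DD,\ k\ge1 .
$$
Thus $b_n(s)\to0$ for $s\in\DD$, and \eqref{tele} shows that
$q=Q\circ K$ on $\DD$. By continuity, $|q|\le1$ on $\overline\DD$.
\end{proof}

\bigskip

\section{A quadratic system on a product of Hilbert balls}

Proposition \ref{jump} provides two functions, $q$ and $Q\circ K$,
which agree on $\DD$ and differ at $1$. In this section we use this
discrepancy to produce a system of equations without solutions.

\begin{theorem}\label{system}
There are separable Hilbert spaces $\cH_i$, $i\in\NN$, with closed
unit balls $\overline B_i$, and maps $F_i:\prod_j\cH_j\to\cH_i$ with
the following properties:
\begin{enumerate}
\item[(i)] each $F_i$ is a continuous polynomial of degree at most
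two in finitely many of the coordinates;
\item[(ii)] each $F_i$ maps $\prod_j\overline B_j$ into $\overline B_i$;
\item[(iii)] the system $y_i=F_i(y)$, $i\in\NN$, has no solution in
$\prod_j\overline B_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q$ be as in Proposition \ref{jump}. For $\delta_j\in(0,1)$, the
function
$$
T_j(s):=1-\delta_j+\delta_jq(s)
$$
is a continuous self-map of $\overline\DD$ with $T_j(1)=1$ and
$|1-T_j|\le2\delta_j$. Once $\delta_1,\ldots,\delta_{n-1}$ are
chosen, the map $T_1\circ\cdots\circ T_{n-1}$ is continuous and fixes
$1$. We can therefore choose $\delta_n$ so small that
\begin{equation}\label{shrink}
|1-(T_1\circ\cdots\circ T_n)(s)|\le\frac1n,\qquad s\in\overline\DD .
\end{equation}

Let $\xi_k$ and $P_{k,1},\ldots,P_{k,N_k}$ be given by Lemma
\ref{factor} for the map $g_k$. The unknowns of our system are
$$
s_j\in\CC,\qquad v_{j,k,l}\in\CC^3,\qquad x_{j,k}\in\ell^2,
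$$
where $j,k\ge1$ and $0\le l\le N_k$. Denote by $v^{(1)},v^{(2)}$ the
first two coordinates of $v\in\CC^3$. The equations are
\begin{align}
v_{j,k,0}&=\xi_k,\label{e1}\\
v_{j,k,l}&=(I-P_{k,l}+s_jP_{k,l})\,v_{j,k,l-1},\qquad 1\le l\le N_k,\label{e2}\\
x_{j,k}&=v^{(1)}_{j,k,N_k}\,\be_1+v^{(2)}_{j,k,N_k}\,Sx_{j,k+1},\label{e3}\\
s_j&=1-\delta_j+\delta_j\,Q(x_{j+1,1}).\label{e4}
\end{align}
There is one equation for each unknown. We enumerate the unknowns as
$y_1,y_2,\ldots$ and the corresponding right-hand sides as
$F_1,F_2,\ldots$. Property (i) is clear. Property (ii) holds because
$\|I-P+sP\|\le1$ for a projection $P$ and $|s|\le1$, because $\be_1$
is orthogonal to the range of the isometry $S$, and because
$|Q(x)|\le\|x\|^2$.

Assume that there is a solution in the product of the closed balls.
By \eqref{e1} and \eqref{e2}, the first two coordinates of
$v_{j,k,N_k}$ are $\alpha_k(s_j)$ and $\beta_k(s_j)$. Iterating
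\eqref{e3} $n$ times, we see that the first $n$ coordinates of
$x_{j,1}$ are those of $K(s_j)$. Hence $x_{j,1}=K(s_j)$, and
\begin{equation}\label{regress}
s_j=1-\delta_j+\delta_j\,Q(K(s_{j+1})),\qquad j\ge1 .
\end{equation}
Thus $s_j$ lies in the closed disc with center $1-\delta_j$ and
radius $\delta_j$, so that $s_j\in\DD\cup\{1\}$ for every $j$.

By Proposition \ref{jump}, $|Q\circ K|<1$ on $\DD\cup\{1\}$.
Returning to \eqref{regress}, we deduce that $s_j\in\DD$ for every
$j$. Since $Q\circ K=q$ on $\DD$, relation \eqref{regress} becomes
$s_j=T_j(s_{j+1})$. Now \eqref{shrink} gives $|1-s_1|\le1/n$ for all
$n$. This contradicts $s_1\in\DD$, and (iii) is proved.
\end{proof}

We remark that some of the spaces $\cH_i$ have to be infinite
dimensional. Otherwise the product would be compact, and the
Schauder--Tychonoff theorem would provide a solution.

\bigskip

\section{Fixed point free maps on almost Hilbertian balls}

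In this section we place a scaled copy of $\prod_i\overline B_i$ in
the boundary of a convex body in a Hilbert space. Each equation of
Theorem \ref{system} is then averaged with the identity, with a very
small weight. This does not change the solutions, and it gives a map
which extends to the whole body.

Fix $\kappa\in(0,\frac12]$, and let $\cH_i$ and $F_i$ be as in
Theorem \ref{system}. Let $\cH:=\bigoplus_{i\ge1}\cH_i$ be the
Hilbert direct sum, set $r_i:=\kappa2^{-i}$, and define
$$
C:=\{x\in\cH:\ \|x_i\|\le r_i\text{ for all }i\}.
$$
This set is closed, convex, and balanced, and it lies in the ball of
radius $\kappa$. The distance from $x\in\cH$ to $C$ is
$$
d(x)=\Bigl(\sum_{i\ge1}d_i(x)^2\Bigr)^{1/2},\qquad\text{where }\
d_i(x):=\max\{\|x_i\|-r_i,0\}.
$$
For each $i$, choose a nonempty finite set $\Lambda_i$ which contains
the indices of the coordinates on which $F_i$ depends. Set
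$$
\rho_i:=\min_{j\in\Lambda_i}r_j\qquad\text{and}\qquad
m_i:=\frac{\kappa\rho_i^2}{6}.
$$
For $\mu\in\CC$ and $x\in\cH$, we define $G(\mu,x)$ by its
coordinates
$$
G(\mu,x)_i:=(1-m_i)\,\mu\,x_i+m_ir_i\,F_i(y),\qquad\text{where }\
y:=(x_j/r_j)_{j\ge1}.
$$

\begin{lemma}\label{relax}
The map $G:\CC\oplus\cH\to\cH$ is a continuous polynomial of degree
two, with the following properties:
\begin{enumerate}
\item[(i)] if $d(x)\le1$ and $|\mu|+\kappa\,d(x)\le1$, then
$d(G(\mu,x))\le|\mu|\,d(x)$;
\item[(ii)] the equation $G(1,x)=x$ has no solution in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R:=\max\{1,\max_{j\in\Lambda_i}\|y_j\|\}$. The function
$\zeta\mapsto\zeta^2F_i(y/(R\zeta))$ is a polynomial in $\zeta$, and
it is bounded by $1$ on $\TT$. Evaluating it at $\zeta=1/R$, we get
\begin{equation}\label{bern}
\|F_i(y)\|\le R^2 .
\end{equation}
In particular, $\|m_ir_iF_i(y)\|\le r_i\max\{1,\|x\|^2\}$. The series
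$\sum_im_ir_iF_i(y)$ therefore converges in $\cH$, uniformly on
bounded sets. Hence $G$ is a continuous polynomial of degree two.

Assume the hypotheses of (i), and write $d:=d(x)$. Then
$R\le1+d/\rho_i$. Since $d\le1$ and $\rho_i\le1$, inequality
\eqref{bern} gives $\|F_i(y)\|\le1+3d/\rho_i^2$. Since
$m_i\le\frac12$, it follows that
$$
m_i\|F_i(y)\|\le m_i+\frac{\kappa d}{2}\le m_i+(1-m_i)(1-|\mu|).
$$
Consequently,
\begin{equation*}
\begin{split}
\|G(\mu,x)_i\|&\le(1-m_i)|\mu|\,(r_i+d_i(x))
+r_i\bigl[m_i+(1-m_i)(1-|\mu|)\bigr]\\
&\le r_i+|\mu|\,d_i(x).
\end{split}
\end{equation*}
This proves (i). If $x\in C$ and $G(1,x)=x$, then
$y\in\prod_j\overline B_j$ and $y_i=F_i(y)$ for all $i$. This is
impossible by Theorem \ref{system}, and (ii) follows.
\end{proof}

We can now prove that reflexivity does not imply property (F).

\begin{theorem}\label{main}
For each $\varepsilon>0$ there are a norm on the complex space
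$\ell^2$, with
\begin{equation}\label{equiv}
(1+\varepsilon)^{-1}\|x\|_2\le\|x\|\le(1+\varepsilon)\|x\|_2,
\end{equation}
and a continuous polynomial $h:\ell^2\to\ell^2$ of degree two which
maps the closed unit ball of this norm into itself and has no fixed
point in it.
\end{theorem}

\begin{proof}
Take $\kappa:=\min\{\varepsilon,\frac12\}$. We identify $\ell^2$ with
$\CC\oplus\cH$, and we denote its closed Hilbert unit ball by $E$.
Consider the sets
\begin{equation*}
\begin{split}
U_0&:=\{(s,x):\ |s|^2+d(x)^2\le1\},\\
U&:=\{(s,x)\in U_0:\ |s|+\kappa\,d(x)\le1\}.
\end{split}
\end{equation*}
The function $d$ is convex and continuous, and
$d(\zeta x)\le|\zeta|\,d(x)$ for $|\zeta|\le1$. Hence both sets are
closed, convex, and balanced. Since $U_0=E+(\{0\}\times C)$ and
$d(x)\le\|x\|$, we have
$$
(1+\kappa)^{-1}E\subseteq U\subseteq U_0\subseteq(1+\kappa)E .
$$
Thus each of $U$ and $U_0$ is the closed unit ball of a norm
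satisfying \eqref{equiv}. We use the norm given by $U$, and we define
$$
h(s,x):=\Bigl(\frac{1+s^2}{2},\ G(s,x)\Bigr).
$$

Let $(s,x)\in U$, and set $t:=|s|$ and $(s',x'):=h(s,x)$. Lemma
\ref{relax}(i) gives $d(x')\le t\,d(x)$. Therefore,
\begin{equation}\label{round}
|s'|^2+d(x')^2\le\frac{(1+t^2)^2}{4}+t^2(1-t^2)=1-\frac34(1-t^2)^2\le1
\end{equation}
and
$$
|s'|+\kappa\,d(x')\le\frac{1+t^2}{2}+t(1-t)=1-\frac{(1-t)^2}{2}\le1 .
$$
This shows that $h(U)\subseteq U$.

If $(s,x)\in U$ is a fixed point, then $2s=1+s^2$, so that $s=1$. The
definition of $U$ forces $d(x)=0$, that is, $x\in C$. Since
$G(1,x)=x$, this contradicts Lemma \ref{relax}(ii).
\end{proof}

The point $h(0)$ lies in $\{\frac12\}\times C$, which is contained in
the interior of $U$. By the maximum principle, $h$ also maps the open
unit ball into itself.

If the map is not required to be a polynomial, the corners of $U$ can
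be removed.

\begin{theorem}\label{smooth}
For each $\varepsilon>0$ there is a uniformly smooth norm on $\ell^2$
which satisfies \eqref{equiv} and fails property {\rm (F)}. The fixed
point free map can be chosen uniformly continuous on the closed ball.
\end{theorem}

\begin{proof}
We use the norm whose closed unit ball is $U_0$. Its dual norm is
$N=\|\cdot\|_2+p$, where $p$ is the continuous seminorm given by the
support function of $\{0\}\times C$. Suppose that
$N(\xi_n)=N(\eta_n)=1$ and $N(\xi_n+\eta_n)\to2$. Then
$\|\xi_n\|_2+\|\eta_n\|_2-\|\xi_n+\eta_n\|_2\to0$, and hence
$\xi_n/\|\xi_n\|_2-\eta_n/\|\eta_n\|_2\to0$. Normalizing with respect
to $N$, we get $\xi_n-\eta_n\to0$. Thus $N$ is uniformly convex, and
our norm is uniformly smooth.

Set $\mu(s):=s\,e^{-\sqrt{1-s}}$, with the principal square root, and
$$
h_0(s,x):=\Bigl(\frac{1+s^2}{2},\ G(\mu(s),x)\Bigr),\qquad(s,x)\in U_0 .
$$
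This map is uniformly continuous on $U_0$ and holomorphic in its
interior. For $(s,x)\in U_0$ we have $d(x)\le1$ and
$\Re\sqrt{1-s}\ge\sqrt{1-|s|}\ge d(x)/\sqrt2$. Hence
$$
|\mu(s)|\le e^{-d(x)/\sqrt2}\le1-\tfrac12d(x)\le1-\kappa\,d(x).
$$
By Lemma \ref{relax}(i), $d(G(\mu(s),x))\le|s|\,d(x)$. Now
\eqref{round} shows that $h_0(U_0)\subseteq U_0$. Since $\mu(1)=1$,
fixed points are excluded as in the proof of Theorem \ref{main}.
\end{proof}

The next result concerns the exceptional set in the theorem of Hayden
and Suffridge.

\begin{corollary}\label{null}
There is a Banach space $Y$, isomorphic to $\ell^2$, with the
following property. For each closed set $A\subset\TT$ of Lebesgue
measure zero, there is a continuous self-map $H$ of the closed unit
ball of $Y$, holomorphic on the open ball, such that
$$
A=\{\zeta\in\TT:\ \zeta H\text{ has no fixed point}\}.
$$
\end{corollary}

\begin{proof}
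Let $X$ and $h$ be the space and the map of Theorem \ref{main}, and
let $Y:=\CC\oplus X$ with the maximum norm. By the Rudin--Carleson
peak interpolation theorem (see \cite{Ho}), there is a function $\nu$
in the disc algebra with $\nu(\zeta)=\bar\zeta$ on $A$ and $|\nu|<1$
on $\overline\DD\setminus A$. Define $H(t,z):=(1,\nu(t)h(z))$.

The map $\zeta H$ has a fixed point if and only if
$\zeta\nu(\zeta)h$ has one. For $\zeta\in A$ the latter map is $h$,
which has none. For $\zeta\notin A$ it has one by the Earle--Hamilton
theorem.
\end{proof}

We remark that the boundaries of $U$ and $U_0$ contain the convex set
$\{1\}\times C$. Our construction gives no information on strictly
convex spaces.

\bigskip

\section{Moebius transformations and fixed points on homogeneous balls}

In this section we show that reflexivity is equivalent to property
(F) when the automorphism group acts transitively on the unit ball.
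We then deduce a fixed point theorem for automorphisms of arbitrary
reflexive balls.

We need to recall some facts about such balls, for which \cite{Ch} is
a general reference. By Kaup's theorem \cite{Ka2}, the open unit ball
$D$ of a Banach space $Z$ is homogeneous if and only if $Z$ is a
JB$^*$-triple. We denote the triple product by $\{x,y,z\}$, and we
set $x\bx y:=\{x,y,\cdot\}$. The Bergman operator is
$$
B(x,y)w:=w-2\{x,y,w\}+\{x,\{y,w,y\},x\}.
$$

\noindent(T1) For $a\in D$, the Moebius transformation
$$
g_a(x):=a+B(a,a)^{1/2}(I+x\bx a)^{-1}x
$$
belongs to $Aut(D)$ and satisfies $g_a(0)=a$,
$g_a'(0)=B(a,a)^{1/2}$, and $g_a^{-1}=g_{-a}$. Each automorphism of
$D$ extends to a homeomorphism of $\overline D$ (see \cite{Ka2}).

\noindent(T2) The Kobayashi distance of $D$ is
$k(x,z)=\tanh^{-1}\|g_{-x}(z)\|$. It induces the norm topology, it is
not increased by holomorphic self-maps of $D$, and its balls are
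convex (see \cite{KRS}). The counterpart of the defect identity
\eqref{defect} is the formula (see \cite{Me})
\begin{equation}\label{omega}
\omega(x,z):=\cosh^2k(x,z)=\bigl\|B(x,x)^{-1/2}B(x,z)B(z,z)^{-1/2}\bigr\| .
\end{equation}
The triangle inequality gives
\begin{equation}\label{tri}
\omega(x,z)\le e^{2k(x,y)}\,\omega(y,z),\qquad x,y,z\in D.
\end{equation}

\noindent(T3) Let $e$ be a tripotent, that is, $\{e,e,e\}=e$. Then
$Z=Z_2(e)\oplus Z_1(e)\oplus Z_0(e)$, where $Z_j=Z_j(e)$ is the
eigenspace of $e\bx e$ for the eigenvalue $j/2$. We put $Z_j=\{0\}$
for all other $j$. The Peirce rules state that
$$
\{Z_i,Z_j,Z_l\}\subseteq Z_{i-j+l},\qquad Z_2\bx Z_0=Z_0\bx Z_2=\{0\}.
$$
In particular, $\{Z_0,Z,Z_0\}\subseteq Z_0$. The projection $P_2(e)$
onto $Z_2$ is contractive, $e$ is an extreme point of the closed unit
ball of $Z_2$, and $\|x+y\|=\max\{\|x\|,\|y\|\}$ for $x\in Z_2$ and
$y\in Z_0$. The set
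$$
F_e:=\{x\in\overline D:\ P_2(e)x=e\}=e+(\overline D\cap Z_0(e))
$$
is a closed face of $\overline D$. If $e$ is minimal, that is, $e\ne0$
and $Z_2(e)=\CC e$, then $P_2(e)=\phi(\cdot)e$ for a functional
$\phi$ of norm one. In this case $\phi(\{x,x,e\})\ge0$, with equality
only for $x\in Z_0(e)$ (see \cite[Section 1]{FR}).

\noindent(T4) If $Z$ is reflexive, then it is isomorphic to a Hilbert
space and its rank, the largest number of pairwise orthogonal nonzero
tripotents, is finite. Each nonzero $z\in Z$ is then a finite sum
$\sum_j\lambda_je_j$, with pairwise orthogonal minimal tripotents
$e_j$ and $\|z\|=\lambda_1\ge\lambda_2\ge\cdots>0$. If $Z$ is not
reflexive, then it contains a subtriple isometrically isomorphic to
$C_0(\Omega)$, where $\Omega$ is an infinite locally compact
Hausdorff space (see \cite{Ka1}, \cite{Ka2}, \cite{BLPR}).

\noindent(T5) Ultrapowers and biduals of JB$^*$-triples are
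JB$^*$-triples, and they contain the original space as a subtriple
(see \cite{Di}).

We say that a set $M\subseteq\overline D$ is {\it Moebius convex} if
$g(M)$ is convex for every $g\in Aut(D)$. A set is {\it admissible}
for a map $f:\overline D\to\overline D$ if it is nonempty, norm
closed, Moebius convex, and invariant under $f$. The main step is the
following lemma.

\begin{lemma}\label{inner}
Let $Z$ be a reflexive JB$^*$-triple, and let
$f:\overline D\to\overline D$ be continuous and holomorphic on $D$,
with $f(D)\subseteq D$. Let $M$ be a minimal admissible set with
$0\in M$. Assume that every continuous real-linear functional which
is nonnegative on $M$ vanishes on $M$. Then $f(0)=0$.
\end{lemma}

\begin{proof}
Assume that $f(0)\ne0$, and set $t_n:=n/(n+1)$. By the
Earle--Hamilton theorem, the orbit of $0$ under $t_nf$ converges to a
point $z_n\in D$ with $z_n=t_nf(z_n)$. Since $t_nf(M)\subseteq M$, we
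have $z_n\in M$. Since $f$ is continuous at $0$, the numbers
$\lambda_n:=\|z_n\|$ are bounded away from zero. Fix a free
ultrafilter $\cU$ on $\NN$, and set $\lambda:=\lim_\cU\lambda_n>0$
and
$$
H(x):=\lim_\cU\frac{\omega(x,z_n)}{\omega(0,z_n)},\qquad x\in D .
$$
By \eqref{tri}, $H$ is finite and continuous. Clearly, $H(0)=1$.

First we show that
\begin{equation}\label{Hle}
H(x)\le1,\qquad x\in M\cap D .
\end{equation}
For $x\in D$, the Schwarz lemma in (T2) gives
$\omega(t_nf(x),z_n)\le\omega(x,z_n)$. Since $k(t_nf(x),f(x))\to0$,
inequality \eqref{tri} implies $H(f(x))\le H(x)$. For each
$g\in Aut(D)$, we have
$$
g(\{H\le1\})=\Bigl\{y\in D:\ \lim_\cU\frac{\omega(y,g(z_n))}{\omega(0,z_n)}\le1\Bigr\},
$$
and this set is convex because Kobayashi balls are convex. Hence the
closure of $M\cap\{H\le1\}$ is admissible. By minimality it equals
$M$, and \eqref{Hle} follows from the continuity of $H$.

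Next we estimate $H$ from below. By (T4), we can write
$z_n=\lambda_ne_n+z_n'$, where $e_n$ is a minimal tripotent and
$z_n'\in Z_0(e_n)$. Let $P_2(e_n)=\phi_n(\cdot)e_n$. The Peirce rules
give $B(z_n,z_n)e_n=(1-\lambda_n^2)^2e_n$, so that
$$
B(z_n,z_n)^{-1/2}e_n=\omega(0,z_n)\,e_n .
$$
Fix $x\in M$ and let $0<t<\frac12$, so that $tx\in M\cap D$. The
Peirce rules also give
$$
B(tx,z_n)e_n=e_n-2t\lambda_n\{e_n,e_n,x\}+t^2\lambda_n^2\{x,e_n,x\},
$$
as well as $\phi_n(\{e_n,e_n,x\})=\phi_n(x)$ and
$\phi_n(\{x,e_n,x\})=\phi_n(x)^2$. Moreover,
$$
B(tx,tx)^{-1/2}=I+t^2\,x\bx x+O(t^4).
$$
We apply the operator in \eqref{omega} to $e_n$, and then we apply
$\phi_n$. This yields
$$
\frac{\omega(tx,z_n)}{\omega(0,z_n)}\ge
\bigl|(1-t\lambda_n\phi_n(x))^2+t^2\phi_n(\{x,x,e_n\})\bigr|-ct^3,
$$
where $c$ does not depend on $n$ or $t$.

In the ultrapower $\widetilde Z$ of $Z$ along $\cU$, the sequence
$(e_n)$ defines a minimal tripotent $e$, whose functional $\phi$ is
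given by $(\phi_n)$. Set $b:=\phi(\{x,x,e\})\ge0$. Passing to the
limit and using \eqref{Hle}, we obtain
\begin{equation}\label{expand}
\bigl|(1-t\lambda\phi(x))^2+t^2b\bigr|\le1+ct^3,\qquad0<t<\tfrac12 .
\end{equation}
The term of first order in $t$ shows that $\Re\phi(x)\ge0$. This
holds for all $x\in M$, so the hypothesis implies $\Re\phi=0$ on $M$.
The left-hand side of \eqref{expand} is then
$$
1+t^2\bigl(b+\lambda^2|\phi(x)|^2\bigr)+O(t^4).
$$
Hence $b=0$. By (T3), we conclude that $M\subseteq\widetilde Z_0(e)$.

In particular, $z_m\in\widetilde Z_0(e)$ for each $m$. Therefore
$e_m=\lambda_m^{-2}\{z_m,e_m,z_m\}$ also belongs to
$\widetilde Z_0(e)$. Consequently,
$$
\lim_{n\to\cU}\|y\pm e_n\|=\max\{\|y\|,1\},\qquad
y\in\operatorname{span}\{e_m:\ m\ge1\}.
$$
By induction, we can choose indices $n_1<n_2<\cdots$ such that
$$
\|\pm e_{n_1}\pm\cdots\pm e_{n_N}\|<2
$$
for every $N$ and every choice of signs. Let $\|\cdot\|_2$ be an
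equivalent Hilbert norm on $Z$. The average of
$\|\pm e_{n_1}\pm\cdots\pm e_{n_N}\|_2^2$ over all signs is
$\sum_{j\le N}\|e_{n_j}\|_2^2$, which tends to infinity with $N$.
This contradiction proves the lemma.
\end{proof}

\begin{theorem}\label{homog}
Let $Z$ be a complex Banach space whose open unit ball is
homogeneous. Then $Z$ has property {\rm (F)} if and only if it is
reflexive.
\end{theorem}

\begin{proof}
Assume first that $Z$ is reflexive, and let
$f:\overline D\to\overline D$ be continuous and holomorphic on $D$.
Starting from $\{0\}$, we can form an increasing sequence of
separable closed subtriples, each of which contains the image under
$f$ of the closed unit ball of the preceding one. Passing to the
closure of their union, we may assume that $Z$ is separable. We argue
by induction on the rank, the case $Z=\{0\}$ being trivial.

We begin with two observations about a nonzero tripotent $e$.
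\begin{enumerate}
\item[(a)] If a holomorphic map $\varphi$ from a connected open set
into $\overline D$ takes one value in $F_e$, then all of its values
lie in $F_e$. Indeed, $P_2(e)\varphi$ attains the extreme point $e$,
so it is constant by the strong maximum modulus theorem \cite{TW}.
\item[(b)] The map $y\mapsto f(e+y)$ is continuous on
$\overline D\cap Z_0(e)$. It is holomorphic on $D\cap Z_0(e)$, being
the bounded pointwise limit of the maps $f(t(e+y))$ as $t\uparrow1$.
The rank of $Z_0(e)$ is smaller than that of $Z$. Hence, if
$f(F_e)\subseteq F_e$, the induction hypothesis applied to $f(e+y)-e$
gives a fixed point of $f$.
\end{enumerate}

Suppose that $\|f(x_0)\|=1$ for some $x_0\in D$. By (T4), $f(x_0)$
lies in $F_e$ for some nonzero tripotent $e$. By (a) and continuity,
$f(\overline D)\subseteq F_e$, and (b) applies. We may therefore
assume that $f(D)\subseteq D$.

The set $\overline D$ is admissible, and all admissible sets are
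weakly compact. By Zorn's lemma, there is a minimal admissible set
$M$. Choose a dense sequence $(c_n)$ in $M$, and set
$$
a:=\sum_{n=1}^\infty2^{-n}c_n\in M .
$$

Suppose that $\|a\|=1$. By (T4), $a=e+a_0$, where $e$ is a nonzero
tripotent and $a_0\in D\cap Z_0(e)$. Since $F_e$ is a closed face
containing $a$, it contains every $c_n$. Hence $M\subseteq F_e$, and
so $f(e+a_0)\in F_e$. Applying (a) to the map $y\mapsto f(e+y)$, we
get $f(F_e)\subseteq F_e$. Again (b) gives a fixed point.

Suppose now that $\|a\|<1$. The set $M':=g_{-a}(M)$ contains $0$, and
it is a minimal admissible set for $g_{-a}\circ f\circ g_a$. Let
$\ell$ be a continuous real-linear functional which is nonnegative on
$M'$, and put $A:=g_a'(0)$. For $y\in M$, we differentiate the
inequality $\ell(g_{-a}(a+t(y-a)))\ge0$ at $t=0^+$, and obtain
$\ell(A^{-1}(y-a))\ge0$. Since $\sum_n2^{-n}(c_n-a)=0$ and $(c_n)$ is
dense in $M$, it follows that
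$$
\ell(A^{-1}(y-a))=0,\qquad y\in M .
$$
For $x\in M'$ and $0\le t\le1$, the point $g_a(tx)$ lies in $M$.
Differentiating $\ell(A^{-1}(g_a(tx)-a))=0$ at $t=0^+$, we get
$\ell(x)=0$. Thus Lemma \ref{inner} applies to $M'$, and $f(a)=a$.
This proves that $Z$ has property (F).

Conversely, assume that $Z$ is not reflexive, and let
$C_0(\Omega)\subseteq Z$ be as in (T4). The space $\Omega$ contains a
sequence of pairwise disjoint nonempty open sets. Hence there are
nonnegative functions $y_n,u_n\in C_0(\Omega)$ of norm one such that
the $u_n$ have pairwise disjoint supports and $u_n=1$ on
$\{y_n\ne0\}$. The indicator function of $\{y_n\ne0\}$ is a tripotent
$e_n$ of $C_0(\Omega)^{**}\subseteq Z^{**}$. Working in $Z^{**}$, we
have
$$
y_n\in Z^{**}_2(e_n),\qquad u_n\in F_{e_n},\qquad
y_m,u_m\in Z^{**}_0(e_n)\quad\text{for }m\ne n .
$$

Set $A_n:=B(u_n,u_n)$, acting on $Z$. For $u\in D$, the Cauchy
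estimate for $g_u$ gives $\|B(u,u)^{1/2}\|\le1$. Moreover, for
$x\in\overline D$,
$$
u+\tfrac12B(u,u)x=\frac1{2\pi}\int_0^{2\pi}
g_u\bigl(e^{i\theta}B(u,u)^{1/2}x\bigr)(1+\cos\theta)\,d\theta\in\overline D .
$$
Letting $u\to u_n$, we obtain $\|A_n\|\le1$ and
$\|u_n\pm\frac12A_nx\|\le1$. Since $F_{e_n}$ is a face containing
$u_n$, it follows that $A_nx\in Z^{**}_0(e_n)$. By (T3),
\begin{equation}\label{reset}
\|A_nx+\zeta y_n\|\le1,\qquad x\in\overline D,\ \zeta\in\overline\DD .
\end{equation}
Let $\phi_n$ be the composition of $P_2(e_n)$ with a functional of
norm one which equals $1$ at $y_n$. Then $\phi_n(y_n)=1$ and
$\phi_n\circ A_n=0$. For $m\ne n$, the Peirce rules give
$\phi_n(y_m)=0$ and $\phi_n\circ A_m=\phi_n$.

Let $\psi(t):=(2t+1)/(t+2)$. This automorphism of $\DD$ fixes $\pm1$,
and its iterates converge to $1$ at each point of
$\overline\DD\setminus\{-1\}$. For a free ultrafilter $\cU$, define
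$$
w_1(x):=-\lim_\cU\phi_n(x),\qquad w_{n+1}(x):=\psi(\phi_n(x)),\quad n\ge1,
$$
and
$$
f(x):=\sum_{n=1}^\infty2^{-n}\bigl(A_nx+w_n(x)\,y_n\bigr),\qquad x\in\overline D .
$$
By \eqref{reset}, $f$ is a continuous self-map of $\overline D$,
holomorphic on $D$. We have
$$
\phi_n(f(x))=(1-2^{-n})\phi_n(x)+2^{-n}w_n(x).
$$
If $f(x)=x$, the numbers $t_n:=\phi_n(x)$ therefore satisfy
$t_{n+1}=\psi(t_n)$ and $t_1=-\lim_nt_n$. If $t_1=-1$, the limit is
$-1$, which gives $t_1=1$. If $t_1\ne-1$, the limit is $1$, which
gives $t_1=-1$. Both cases are impossible, so $f$ has no fixed point.
\end{proof}

We conclude with a result for automorphisms, in which the ball need
not be homogeneous.

\begin{corollary}\label{auto}
Let $X$ be a reflexive complex Banach space with open unit ball $B$.
Then every $g\in Aut(B)$ has a fixed point in $\overline B$. In
particular, this holds for every spin factor.
\end{corollary}

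\begin{proof}
According to Kaup and Upmeier \cite{KU}, every $g\in Aut(B)$ extends
continuously to $\overline B$, and the orbit of $0$ under $Aut(B)$ is
$B\cap Z$ for a closed linear subspace $Z$ of $X$. Thus $Z$ is
reflexive, its unit ball is homogeneous, and $g$ maps
$\overline B\cap Z$ into itself. The result follows from Theorem
\ref{homog}.
\end{proof}

\bigskip

\end{document}
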